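\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{factA}{Fact A}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{question}{Question}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\para}{\medskip\noindent}

\title{Picard numbers over large fields}
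\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic zero, a family of smooth projective varieties has a closed fiber with the same Picard number as the geometric generic fiber. We ask which other fields $K$ of characteristic zero have this property, when the base is smooth with a $K$-point and the fiber must lie over a $K$-point. We show that these are exactly the large fields, with one case left undecided: subfields of Galois extensions of $\Qq$ of finite exponent. We know of no large field of that kind. The main step bounds, uniformly in $p$, the local degree of a point where the Picard number jumps and which is $p$-adically close to a fixed point.
\end{abstract}

\maketitle

\noindent
\textbf{In this paper $K$ always denotes a field of characteristic zero.}
Following Pop~\cite{Pop}, $K$ is \textbf{large} if the set of $K$-points of a smooth $K$-curve is always empty or infinite. See \cite{BF} for a survey.

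\para
Let $S$ be a smooth connected $K$-variety. A \textbf{family} over $S$ is a smooth projective morphism $X\to S$ with geometrically connected fibers. We write $\rho(s)$ for the Picard number of the geometric fiber over a point $s$, and $\rho(S)$ for that of the geometric generic fiber. One always has $\rho(s)\ge\rho(S)$, and we say that $s$ \textbf{jumps} if the inequality is strict. The points that jump form a countable union of proper closed subvarieties. When $K$ is countable, such a union could a priori contain all of $S(K)$. Fact~A was proved by Andr\'e~\cite{And} and, by a different method, by Maulik and Poonen~\cite{MP}.

\begin{factA}
If $K$ is algebraically closed, then some point of $S(K)$ does not jump.
\end{factA}

Much is known over a finitely generated field $F$. Arguments based on Hilbert irreducibility, due to Serre, Terasoma~\cite{Ter}, Noot~\cite{Noo}, and Andr\'e, give points of bounded degree over $F$ that do not jump. Masser~\cite{Mas} obtained quantitative results for abelian varieties. On a curve only finitely many points of any given degree jump, by the open image theorem of Cadoret and Tamagawa~\cite{CT}. These results do not say whether a point that does not jump can be found over a prescribed field.

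\begin{question}
For which $K$ does the conclusion of Fact~A hold whenever $S(K)\ne\emptyset$?
\end{question}

Say that $K$ has \textbf{finite exponent} if it is contained in a Galois extension of $\Qq$ whose group has finite exponent. The \textbf{\'etale open topology} on $S(K)$, introduced in \cite{JTWY}, has as a basis the images of the maps $S'(K)\to S(K)$ with $S'\to S$ \'etale.

\begin{thmA}
Consider the following conditions on $K$.
\begin{enumerate}
\item $K$ is large.
\item For every family over a smooth connected $K$-variety $S$ with $S(K)\neq\emptyset$, some point of $S(K)$ does not jump.
\item For every family over a smooth connected $K$-variety $S$, the points of $S(K)$ that do not jump are dense in the \'etale open topology.
\end{enumerate}
Then $(2)$ and $(3)$ are equivalent and imply $(1)$. If $K$ does not have finite exponent, then all three conditions are equivalent.
\end{thmA}

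Theorem~A falls short of a complete answer in one respect: we cannot prove $(2)$ for a large field of finite exponent. We do not know whether such a field exists. In particular, we do not know whether the compositum of all quadratic number fields is large.

\para
Ellenberg~\cite{Ell} showed that K3 surfaces of any even degree and geometric Picard number one exist over suitable number fields. Theorem~A lets us prescribe a field of definition.

\begin{corA}
Suppose that $K$ is large and does not have finite exponent.
\begin{enumerate}
\item For every $d\ge1$ there is a K3 surface over $K$ whose geometric Picard group is generated by a class of self-intersection $2d$.
\item Let $A$ be a projective abelian scheme over a smooth connected $K$-variety $S$ with generic point $\eta$ and $S(K)\ne\emptyset$. Then $\End(A_{\bar\eta})_\Qq\to\End(A_{\bar s})_\Qq$ is an isomorphism for some $s\in S(K)$.
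\end{enumerate}
\end{corA}

\subsection*{Examples and special cases}
A field of positive transcendence degree does not have finite exponent. Neither does a henselian, real closed, or pseudo algebraically closed field, nor the field of totally real or totally $p$-adic numbers. For many of the standard examples of large fields, condition $(2)$ can also be deduced by combining the results above with an approximation theorem specific to the field. When $K$ has infinite transcendence degree, it follows from Fehm's work~\cite{Feh}. Theorem~A requires no approximation property. It is a companion to the theorem of Fehm and Petersen~\cite{FP} that a nonzero abelian variety over a large field of characteristic zero has infinite rank.

\para
It is unknown whether the maximal abelian or maximal solvable extension of $\Qq$ is large~\cite{BF}. Neither has finite exponent, so for each of them largeness is equivalent to $(2)$.

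\subsection*{How the proof of Theorem A goes}
We reduce to a curve $C$ with a $K$-point $s_0$, which may itself jump. Largeness provides further $K$-points, but we have no control over their degrees. We show that they can be forced to lie very close to $s_0$ for any chosen absolute value. If $K$ is transcendental over $\Qq$, there is an absolute value for which no point close to $s_0$ jumps, except possibly $s_0$. If $K$ is algebraic over $\Qq$ we use Theorem~B.

\begin{thmB}
Fix a family over a smooth connected curve $C$ over a number field $F$, and $s_0\in C(F)$. There is an integer $B$ with the following property. For all but finitely many primes $\pp$ of $F$, there is a neighborhood of $s_0$ in $C(\overline{F_\pp})$ in which every point that jumps has degree at most $B$ over $F_\pp$.
\end{thmB}

The idea of trapping the points that jump among the zeros of a finite-dimensional space of $p$-adic power series is due to Maulik and Poonen~\cite{MP}. They use it to prove that these points are nowhere dense in $C(\Cc_p)$. That conclusion is not enough here, since $C(K)$ may also be nowhere dense. We need a bound that is independent of $\pp$. With it, the failure of $(2)$ over a large field bounds the local degrees of $K$ uniformly, and so $K$ has finite exponent.

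\section{Notation and background}

Absolute values are non-archimedean. We write $v$ for the order of vanishing of a power series or Puiseux series in one variable. The Picard number of a geometric fiber depends only on the underlying scheme point of the base. A smooth connected variety with a rational point is geometrically irreducible. Whenever we have a morphism to the base of a family, we equip its source with the pulled back family.

\para
We use largeness only through Fact~\ref{fact:pop}, which is \cite[Proposition 1.1]{Pop}.

\begin{fact}\label{fact:pop}
If $K$ is large, then every $K$-variety with a $K((t))$-point has a $K$-point.
\end{fact}

\subsection{Period series}
Let $F$ be a field of characteristic zero, $X\to S$ a family over a smooth connected $F$-variety, and $s\in S(F)$. Let $H=H^2_{\mathrm{dR}}(X/S)$. This vector bundle carries the Gauss--Manin connection and the Hodge subbundle $\Fil^1$. Fix a basis $e_1,\dots,e_h$ of $H/\Fil^1$ near $s$.

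Each $\lambda\in H_s$ extends uniquely to a horizontal section $\tilde\lambda$ of $H\otimes\widehat{\cO}_{S,s}$. Write
\[
\tilde\lambda\equiv f_{\lambda,1}e_1+\dots+f_{\lambda,h}e_h \pmod{\Fil^1},
\qquad
\Phi_s(\lambda)=(f_{\lambda,1},\dots,f_{\lambda,h}).
\]
Let $P_s\subseteq\widehat{\cO}_{S,s}$ be the $F$-span of all the $f_{\lambda,j}$. As $\Phi_s$ is linear, $P_s$ is finite-dimensional. These constructions commute with extension of $F$ and with pullback along morphisms of pointed smooth varieties.

\para
Lemma~\ref{lem:rho} is standard Hodge theory. Here $c_1$ is the de Rham Chern class.

\begin{lemma}\label{lem:rho}
If $F$ is algebraically closed, then
\[
\rho(S)=\dim_\Qq\{L\in\NS(X_s)_\Qq:\Phi_s(c_1(L))=0\}.
\]
Hence $s$ jumps if and only if $\Phi_s(c_1(L))\neq0$ for some line bundle $L$ on $X_s$.
\end{lemma}

\begin{proof}
Both sides are unchanged by extensions of algebraically closed fields, so we may take $F$ to be a countable subfield of $\Cc$. Choose a small ball $\Delta$ around $s$ in $S(\Cc)$, and identify the groups $H^2(X_b,\Qq)$ for $b\in\Delta$. For $\gamma\in H^2(X_s,\Qq)$, let $Z_\gamma$ be the set of $b\in\Delta$ at which $\gamma$ lies in $\Fil^1$. This set is cut out by holomorphic functions whose Taylor series are the entries of $\Phi_s(\gamma)$. So $Z_\gamma=\Delta$ if and only if $\Phi_s(\gamma)=0$.

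By the Baire category theorem, some $b\in\Delta$ lies on no proper closed $F$-subvariety of $S$ and on no $Z_\gamma\ne\Delta$. The first condition gives $\rho(b)=\rho(S)$. The second, together with the Lefschetz $(1,1)$-theorem, gives
\[
\rho(b)=\dim_\Qq\{\gamma\in H^2(X_s,\Qq):\Phi_s(\gamma)=0\}.
\]
Each such $\gamma$ lies in $\Fil^1$ at $s$, so it comes from $\NS(X_s)_\Qq$ by the same theorem. The de Rham and topological Chern classes differ by a nonzero scalar, and the formula follows.
\end{proof}

\subsection{Crystalline Chern classes}
Let $k$ be a finite field of odd characteristic $p$, $W$ its ring of Witt vectors, and $E=W[1/p]$. Let $E^{\mathrm{ur}}$ be the maximal unramified extension of $E$. Let $\mathcal X\to\cC$ be a smooth projective morphism with geometrically connected fibers, where $\cC$ is a smooth $W$-curve. Fix $s_0\in\cC(W)$, and let $\bar X$ be the geometric fiber over the reduction of $s_0$.

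Suppose that $s\in\cC(\overline E)$ lies in the residue disc of $s_0$. A line bundle $L$ on $X_s$ is defined over a finite extension of $E$ and extends to the smooth model of $X_s$. Restriction to the special fiber gives a class $\spe(L)\in\NS(\bar X)$.

\begin{fact}\label{fact:cris}
There is a disc $D$ around $s_0$ in $\cC(\overline E)$ on which the horizontal sections of $H$ converge, and a $\Gal(\bar k/k)$-equivariant linear map
\[
\kappa\colon\NS(\bar X)_\Qq\longrightarrow H_{s_0}\otimes_E E^{\mathrm{ur}},
\]
such that the following holds. If $s\in D$ and $L$ is a line bundle on $X_s$, then the horizontal section through $\kappa(\spe(L))$ takes the value $c_1(L)$ at $s$.
\end{fact}

This is due to Berthelot and Ogus~\cite[\S\S2--3]{BO}; see also \cite[Chapter V]{Ber} and \cite{MP}. We recall how it arises. The map $\kappa$ is the crystalline Chern class, followed by the comparison with the de Rham cohomology of $X_{s_0}$. Let $D$ be the set of $s$ congruent to $s_0$ modulo $p$. For such $s$, the de Rham cohomologies of $X_s$ and $X_{s_0}$ are both identified with the crystalline cohomology of their common reduction modulo $p$. The resulting isomorphism is Gauss--Manin parallel transport. These identifications respect Chern classes. Finally, the reduction modulo $p$ of some $p$-power of $L$ is pulled back from the special fiber, since the kernel of restriction to the special fiber is killed by a power of $p$.

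\section{Curves over large fields}

\subsection{Reduction to curves}
We begin with a form of Kronecker's substitution.

\begin{lemma}\label{lem:kron}
Let $P$ be a finite-dimensional $F$-subspace of $F[[x_1,\dots,x_d]]$. There is $N\ge1$ with the following property. If $u_1,\dots,u_d$ are nonzero elements of $\pi F[[\pi]]$ and $v(u_{i+1})\ge Nv(u_i)$ for all $i<d$, then $f(u_1,\dots,u_d)\neq0$ for every nonzero $f\in P$.
\end{lemma}

\begin{proof}
Order $\Nn^d$ lexicographically, with the last coordinate most significant. Call the least exponent occurring in $f\ne0$ its initial exponent. Series with distinct initial exponents are linearly independent, so only finitely many initial exponents $\alpha$ occur in $P$. Choose $N$ greater than $|\alpha|=\sum_j\alpha_j$ for all of them.

Let $\alpha$ be the initial exponent of $f$, and let $\beta>\alpha$. Let $i$ be the last index at which they differ. Setting $v(u_0)=0$, we have
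\[
v(u^\beta)-v(u^\alpha)\ \ge\ v(u_i)-|\alpha|\,v(u_{i-1})\ >\ 0.
\]
So $v(f(u))=v(u^\alpha)$ is finite.
\end{proof}

\begin{proposition}\label{prop:curve}
Fix a family over a smooth connected $K$-variety $S$ with $\dim S\ge1$ and $S(K)\ne\emptyset$. There are a smooth connected affine $K$-curve $C$, a point $s_0\in C(K)$, and a morphism $C\to S$ such that $\rho(C)=\rho(S)$. Moreover, there is an \'etale map $x\colon C\to\Aa^1$ whose only zero is $s_0$.
\end{proposition}

\begin{proof}
Fix $s\in S(K)$ and an \'etale map from a neighborhood $U$ of $s$ to $\Aa^d$ that sends $s$ to the origin. Take $N$ from Lemma~\ref{lem:kron} for the space $P_s\otimes\overline K$. Pull $U$ back along
\[
\Aa^1\to\Aa^d,\qquad x\mapsto(x,x^N,\dots,x^{N^{d-1}}).
\]
The result is \'etale over $\Aa^1$ and has a $K$-point $s_0$ lying over $0$ and $s$. Let $C$ be a connected affine neighborhood of $s_0$ containing no other zero of $x$.

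The series $\Phi_{s_0}(\lambda)$ is obtained from $\Phi_s(\lambda)$ by the displayed substitution. So $\Phi_{s_0}$ and $\Phi_s$ have the same kernel on $H_s\otimes\overline K$. Apply Lemma~\ref{lem:rho} to $C$ and to $S$.
\end{proof}

\subsection{A function with one pole}
\textbf{For the rest of this section, $C$ is a smooth connected affine $K$-curve and $s_0\in C(K)$.} By Riemann--Roch there is a nonconstant $y\in K(C)$ whose only pole on the smooth completion of $C$ is $s_0$. Let $n$ be the order of this pole.

\para
Every element of a large field is a quotient of two elements of any \'etale open neighborhood of zero~\cite[\S5]{WY}; see also \cite{Feh}. Lemma~\ref{lem:diff} is an additive analogue.

\begin{lemma}\label{lem:diff}
Suppose that $K$ is large. For every $c\in K$ there are $s_1,s_2\in C(K)\setminus\{s_0\}$ with $y(s_1)-y(s_2)=c$.
\end{lemma}

\begin{proof}
Principal units of $\widehat\cO_{C,s_0}$ have $n$th roots. Hence $\widehat\cO_{C,s_0}=K[[z]]$ for some $z$ with $y=az^{-n}$ and $a\in K^\times$. For nonzero $u\in tK[[t]]$, the substitution $z\mapsto u$ gives a $K((t))$-point of $C\setminus\{s_0\}$ at which $y=au^{-n}$. Taking
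\[
u_1=t\,(1+ca^{-1}t^n)^{-1/n}\qquad\text{and}\qquad u_2=t
\]
gives points at which $y$ equals $at^{-n}+c$ and $at^{-n}$. So the subvariety of $(C\setminus\{s_0\})^2$ given by $y(s_1)-y(s_2)=c$ has a $K((t))$-point. Apply Fact~\ref{fact:pop}.
\end{proof}

\begin{lemma}\label{lem:near}
Suppose that $C,s_0,y$ are defined over a subfield $F$ of $K$. Let $\Omega$ be an extension of $F$ with a nontrivial absolute value, and $D$ a neighborhood of $s_0$ in $C(\Omega)$. Then there is $R>0$ such that $D$ contains every $s\in C(\Omega)\setminus\{s_0\}$ with $|y(s)|>R$.
\end{lemma}

\begin{proof}
Embed $C$ in affine space over $F$ with $s_0$ at the origin, and let $g$ be a coordinate. It suffices to show that $|g(s)|\to0$ as $|y(s)|\to\infty$.

Let $A$ be the localization of $F[y^{-1}]$ at $(y^{-1})$. Since $s_0$ is the only pole of $y$, the ring $\cO_{C,s_0}$ is the integral closure of $A$ in $F(C)$. It is therefore a free $A$-module of rank $n$. The element $g$ is nilpotent modulo $y^{-1}$, so its characteristic polynomial gives a relation
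\[
g^n+a_1g^{n-1}+\dots+a_n=0,\qquad a_i\in y^{-1}A.
\]
Each $a_i$ is a rational function of $y$ vanishing at infinity. The claim follows, since $|g(s)|\le\max_i|a_i(s)|^{1/i}$.
\end{proof}

\section{Proof of Theorem B}

We first choose $B$. Let $x\in F(C)$ be a local parameter at $s_0$, so that $P_{s_0}\subseteq F[[x]]$. Choose a basis $g_1,\dots,g_\ell$ of $P_{s_0}$ with
\[
g_i=x^{m_i}+\text{higher order terms},\qquad m_1<\dots<m_\ell,
\]
and let $m\ge1$ be an upper bound for the $m_i$. Let $b$ be the rank of $H$. Choose $M\ge1$ so that every element of finite order in $\mathrm{GL}_j(\Qq)$, for $j\le b$, has order dividing $M$. We take $B=mM$. Note that no prime has been chosen yet.

\para
Now fix a prime $\pp$ of odd residue characteristic $p$. After discarding finitely many $\pp$, we may assume that $E=F_\pp$ is unramified over $\Qq_p$, and that $C$, $s_0$, and the family have models as in Fact~\ref{fact:cris}. Let $E'$ be the unramified extension of $E$ of degree $M$.

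The group $\NS(\bar X)$ is finitely generated of rank at most $b$, and each of its elements is defined over a finite field. So Frobenius acts on $\NS(\bar X)_\Qq$ with order dividing $M$. By equivariance, $\kappa$ takes values in $H_{s_0}\otimes E'$.

\para
For small $r\in|E^\times|$, the map $x$ has an analytic inverse over $E$ on the disc $|x|\le r$, sending $0$ to $s_0$. Let $D_r\subseteq C(\overline E)$ be its image. Then $D_r$ is a neighborhood of $s_0$, and $E(s)=E(x(s))$ for $s\in D_r$.

Write $\|\sum a_jx^j\|=\max_j|a_j|r^j$. Choose $r$ so small that:
\begin{enumerate}
\item $D_r$ is contained in the disc of Fact~\ref{fact:cris},
\item $e_1,\dots,e_h$ is a basis of $H/\Fil^1$ on $D_r$, and
\item each $g_i$ converges on $D_r$ and $\|g_i-x^{m_i}\|<r^{m_i}$.
\end{enumerate}
Let $f=\sum c_ig_i$ be a nonzero element of $P_{s_0}\otimes_F E'$. By $(3)$,
\[
\Big\|f-\sum_i c_ix^{m_i}\Big\|<\max_i|c_i|r^{m_i}=\Big\|\sum_i c_ix^{m_i}\Big\|.
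\]
Hence the norm $\|f\|$ is attained only by terms of degree at most $m$. By Weierstrass preparation, $f$ is the product of a unit on $D_r$ and a polynomial over $E'$ of degree at most $m$. So every zero of $f$ in $D_r$ has degree at most $mM=B$ over $E$.

\para
It remains to show that each $s\in D_r$ that jumps is a zero of such an $f$. Lemma~\ref{lem:rho}, applied over $\overline E$, gives a line bundle $L$ on $X_s$ with $\Phi_s(c_1(L))\ne0$. Put
\[
\lambda=\kappa(\spe(L))\in H_{s_0}\otimes E'.
\]
By Fact~\ref{fact:cris}, $\tilde\lambda$ is a horizontal section on $D_r$ with $\tilde\lambda(s)=c_1(L)$. Chern classes of line bundles lie in $\Fil^1$, so every $f_{\lambda,j}$ vanishes at $s$.

Suppose that every $f_{\lambda,j}$ is the zero series. Then $\tilde\lambda$ is a section of $\Fil^1$ on all of $D_r$. Its expansion at $s$ is the formal horizontal section through $c_1(L)$, so $\Phi_s(c_1(L))=0$, a contradiction. Thus some $f_{\lambda,j}$ is a nonzero element of $P_{s_0}\otimes E'$ that vanishes at $s$. This proves Theorem~B. \qed

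\section{Proof of Theorem A}

The main task is to prove $(2)$ when $K$ is large and does not have finite exponent. This is trivial if $\dim S=0$. Otherwise take $C,s_0,x$ from Proposition~\ref{prop:curve} and $y$ as above. It suffices to find $s\in C(K)$ with $\rho(s)=\rho(C)$.

\subsection{The transcendental case}

\begin{proposition}\label{prop:trans}
If $K$ is large and not algebraic over $\Qq$, then some point of $C(K)$ does not jump.
\end{proposition}

\begin{proof}
Choose a finitely generated subfield $F\subseteq K$, of transcendence degree $k\ge1$, over which $C,s_0,x,y$ and the family are defined. Spreading out, we obtain:
\begin{itemize}
\item a smooth integral affine $\Qq$-variety $T$ with function field $F$,
\item an integral affine model $\cC$ of $C$ over $T$, \'etale over $T\times\Aa^1$ by means of $x$,
\item a section $s_0\colon T\to\cC$ along which $x$ vanishes, and
\item a family over $\cC$ extending the given one.
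\end{itemize}
Fix $\tau\in T(\Qb)$ and put $z=s_0(\tau)$. Let $T'$ and $\cC'$ be the components of $T_{\Qb}$ and $\cC_{\Qb}$ containing $\tau$ and $z$. Then $\rho(\cC')=\rho(C)$. If $t_1,\dots,t_k$ are local parameters of $T'$ at $\tau$, then
\[
\widehat\cO_{\cC',z}=\Qb[[t_1,\dots,t_k,x]].
\]
Take $N$ from Lemma~\ref{lem:kron} for the subspace $P_z$ of this ring.

\para
Since $\Qb((\pi))$ has infinite transcendence degree, there are algebraically independent $u_1,\dots,u_k\in\Qb[[\pi]]$ with $v(u_i)=N^{i-1}$. The substitution $t_i\mapsto u_i$ gives a local homomorphism $\cO_{T',\tau}\to\Qb[[\pi]]$. It is injective, because the $t_i$ form a transcendence basis of $\Qb(T')$.

We thus embed $F$ in the algebraically closed field $\Omega$ of Puiseux series over $\Qb$. The $\pi$-adic absolute value is nontrivial on $F$, as $\Qb(T')$ is algebraic over $F$. Extend the embedding to the algebraic closure $K_0$ of $F$ in $K$.

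\para
Choose generators $w_1,\dots,w_q$ of the $\cO(T)$-algebra $\cO(\cC)$ that vanish along $s_0$. Let $D$ be the neighborhood of $s_0$ in $C(\Omega)$ given by
\[
v(w_i(s))>0\ \text{ for all } i,\qquad v(x(s))\ge N^k.
\]
Take $R$ from Lemma~\ref{lem:near} and $c\in F$ with $|c|>R$. Lemma~\ref{lem:diff} gives $s_1,s_2\in C(K)\setminus\{s_0\}$ with $y(s_1)-y(s_2)=c$.

If some $s_i$ is not defined over $K_0$, then it lies over the generic point of the $F$-curve $C$ and does not jump. So assume that both are defined over $K_0$. One of them, call it $s$, has $|y(s)|>R$. Then $s\in D$ and $x(s)\neq0$.

\para
By the definition of $D$, for some $e\ge1$ the point $s$ extends to an arc
\[
\gamma\colon\Spec\Qb[[\pi^{1/e}]]\longrightarrow\cC'
\]
centered at $z$, with coordinates $(u_1,\dots,u_k,x(s))$. Let $Z\subseteq\cC'$ be the closure of its image, and let $\tilde Z\to Z$ be a resolution of singularities. Then $\rho(s)=\rho(\tilde Z)$. By properness, $\gamma$ lifts to an arc in $\tilde Z$ centered at a point $\tilde z\in\tilde Z(\Qb)$ above $z$.

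Suppose that $L\in\NS(X_z)_\Qq$ satisfies $\Phi_{\tilde z}(c_1(L))=0$. Then the entries of $\Phi_z(c_1(L))$ vanish after pullback to $\widehat\cO_{\tilde Z,\tilde z}$, hence after pullback along $\gamma$. Lemma~\ref{lem:kron}, with $\pi^{1/e}$ in place of $\pi$, gives $\Phi_z(c_1(L))=0$. Applying Lemma~\ref{lem:rho} to $(\tilde Z,\tilde z)$ and to $(\cC',z)$, we obtain
\[
\rho(s)=\rho(\tilde Z)\le\rho(\cC')=\rho(C). \qedhere
\]
\end{proof}

\subsection{The algebraic case}
Lemma~\ref{lem:exp} is the easy half of the relation between local degrees and exponent studied by Checcoli and Zannier~\cite{CZ}.

\begin{lemma}\label{lem:exp}
Let $K$ be an algebraic extension of a number field $F$, and let $\ell\ge1$. Suppose that $K$ does not have finite exponent. Then for infinitely many primes $\pp$ of $F$ there are an $F$-embedding $K\to\overline{F_\pp}$ and $c_0\in K$ with $[F_\pp(c_0):F_\pp]>\ell$.
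\end{lemma}

\begin{proof}
Suppose otherwise. Let $g$ be the minimal polynomial over $F$ of an element of $K$. For almost all $\pp$, the irreducible factors of $g$ over $F_\pp$ have degree at most $\ell$. By the Chebotarev density theorem, every element of the Galois group of $g$ permutes the roots in cycles of length at most $\ell$. So the Galois closure of $K/F$ has exponent dividing $\ell!$.

Let $F'$ be the Galois closure of $F/\Qq$. The Galois closure of $K/\Qq$ is a compositum of Galois extensions of $F'$ of exponent dividing $\ell!$. Its group over $\Qq$ therefore has exponent dividing $\ell!\,[F':\Qq]$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:alg}
If $K$ is large, algebraic over $\Qq$, and not of finite exponent, then some point of $C(K)$ does not jump.
\end{proposition}

\begin{proof}
Suppose that every point of $C(K)$ jumps. Let $F\subseteq K$ be a number field over which $C,s_0,y$ and the family are defined, and take $B$ from Theorem~B. By Lemma~\ref{lem:exp}, there are a prime $\pp$ for which the conclusion of Theorem~B holds, an embedding $K\subseteq\overline{F_\pp}$, and $c_0\in K$ such that
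\begin{equation}\label{eq:deg}
[F_\pp(c_0):F_\pp]>B^2.
\end{equation}
By Theorem~B and Lemma~\ref{lem:near}, there is $R$ such that
\begin{equation}\label{eq:small}
s\in C(K)\setminus\{s_0\},\quad |y(s)|>R\quad\Longrightarrow\quad[F_\pp(y(s)):F_\pp]\le B.
\end{equation}

Let $p$ be the residue characteristic of $\pp$. Let $\delta$ be the least distance from $c_0$ to one of its other conjugates over $F_\pp$. Choose an integer $a$ with $|p^{-a}c_0|>R$ and $|p|^aR<\delta$. Lemma~\ref{lem:diff} gives $s_1,s_2\in C(K)\setminus\{s_0\}$ with
\[
y(s_1)-y(s_2)=p^{-a}c_0.
\]
If $|y(s_1)|$ and $|y(s_2)|$ both exceed $R$, then \eqref{eq:small} shows that $c_0$ has degree at most $B^2$ over $F_\pp$. This contradicts \eqref{eq:deg}.

Hence $|y|\le R$ at one of the two points. Call the other point $s$. Then $|y(s)|>R$, and for a suitable sign
\[
|c_0\pm p^ay(s)|\le|p|^aR<\delta.
\]
Krasner's lemma gives $c_0\in F_\pp(y(s))$. Now \eqref{eq:small} again contradicts \eqref{eq:deg}.
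\end{proof}

\subsection{The remaining implications}
Propositions~\ref{prop:trans} and~\ref{prop:alg} show that $(1)$ implies $(2)$ when $K$ does not have finite exponent. We now let $K$ be arbitrary.

\para
Clearly $(3)$ implies $(2)$. Assume $(2)$. A nonempty \'etale open subset of $S(K)$ contains the image of $S'(K)$ for some \'etale $S'\to S$ with $S'$ connected and $S'(K)\ne\emptyset$. Then $S'$ is smooth and $\rho(S')=\rho(S)$. Applying $(2)$ to $S'$ gives a point of this image that does not jump. This proves $(3)$.

\para
Finally, suppose that $K$ is not large. Take a smooth curve with a finite nonempty set of $K$-points. By shrinking it, we obtain a smooth connected curve $C$ with $C(K)=\{s_0\}$ and a nonconstant regular function $x$ on $C$ such that $x(s_0)=0$ and $4x^3+27$ is invertible.

Let $\mathcal E\to C$ be the elliptic curve $Y^2=X^3+xX+1$. Consider the family with fibers $\mathcal E_s\times\mathcal E_{s_0}$. The $j$-invariant of $\mathcal E$ is nonconstant, so its geometric generic fiber is not isogenous to $\mathcal E_{s_0}$. Hence $\rho(C)=2$. The diagonal of $\mathcal E_{s_0}\times\mathcal E_{s_0}$ gives $\rho(s_0)\ge3$. So the only $K$-point of $C$ jumps, and $(2)$ fails. This completes the proof of Theorem~A. \qed

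\section{Applications, proof of Corollary A}

\begin{proof}[Proof of $(1)$]
We first find a K3 surface over $\Qq$ with an ample line bundle $L$ that is geometrically primitive and has $L^2=2d$. For $d=1$, take a double plane branched along a smooth sextic.

For $d\ge2$, take the elliptic K3 surface $Y^2=X^3+t^{12}+1$, all of whose fibers are irreducible. Let $\sigma$ be the zero section, $\varphi$ the class of a fiber, and $L=\sigma+(d+1)\varphi$. Then
\[
L^2=2d,\qquad L\cdot\sigma=d-1>0,\qquad L\cdot\varphi=1.
\]
So $L$ is primitive. Any irreducible curve other than $\sigma$ or a fiber meets $\varphi$ positively and $\sigma$ nonnegatively. Hence $L$ is ample by the Nakai--Moishezon criterion.

\para
Embed the surface in projective space by $L^{\otimes3}$. The Hilbert scheme is smooth at the corresponding point, and a very general nearby member is a K3 surface of Picard number one~\cite[Chapters 5 and 6]{Huy}. Let $S$ be a smooth connected neighborhood of this point over $K$ that parametrizes K3 surfaces. Then $S(K)\neq\emptyset$ and $\rho(S)=1$.

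By Theorem~A there is $s\in S(K)$ with $\rho(s)=1$. The divisibility and the square of the hyperplane class are constant in the family. So on $X_{\bar s}$ this class is three times a primitive class of square $2d$. That primitive class generates the Picard group.
\end{proof}

\begin{proof}[Proof of $(2)$]
For an abelian variety $J$ over an algebraically closed field,
\[
\operatorname{rank}\NS(J\times J)=2\operatorname{rank}\NS(J)+\operatorname{rank}\End(J).
\]
Specialization is injective on both $\NS_\Qq$ and $\End_\Qq$. By Theorem~A, some $s\in S(K)$ does not jump for the family $A\times_SA$. Neither term on the right can increase at such a point. So the specialization map on $\End_\Qq$ is an isomorphism.
\end{proof}

\begin{thebibliography}{JTWY}

\bibitem[And]{And}
Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

\bibitem[BF]{BF}
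L.~Bary-Soroker and A.~Fehm, \emph{Open problems in the theory of ample fields}, Geometric and differential Galois theories, S\'emin. Congr. \textbf{27}, Soc. Math. France, 2013; arXiv:1106.1310.

\bibitem[Ber]{Ber}
P.~Berthelot, \emph{Cohomologie cristalline des sch\'emas de caract\'eristique $p>0$}, Lecture Notes in Math. \textbf{407}, Springer, 1974.

\bibitem[BO]{BO}
P.~Berthelot and A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology. I}, Invent. Math. \textbf{72} (1983), 159--199.

\bibitem[CT]{CT}
A.~Cadoret and A.~Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. \textbf{162} (2013), 2301--2344.

\bibitem[CZ]{CZ}
S.~Checcoli and U.~Zannier, \emph{On fields of algebraic numbers with bounded local degrees}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 11--14.

\bibitem[Ell]{Ell}
J.~Ellenberg, \emph{K3 surfaces over number fields with geometric Picard number one}, Arithmetic of higher-dimensional algebraic varieties, Progr. Math. \textbf{226}, Birkh\"auser, 2004, 135--140.

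\bibitem[Feh]{Feh}
A.~Fehm, \emph{Subfields of ample fields. Rational maps and definability}, J. Algebra \textbf{323} (2010), 1738--1744.

\bibitem[FP]{FP}
A.~Fehm and S.~Petersen, \emph{On the rank of abelian varieties over ample fields}, Int. J. Number Theory \textbf{6} (2010), 579--586.

\bibitem[Huy]{Huy}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[JTWY]{JTWY}
W.~Johnson, C.-M.~Tran, E.~Walsberg, and J.~Ye, \emph{The \'etale-open topology and the stable fields conjecture}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[Mas]{Mas}
D.~Masser, \emph{Specializations of endomorphism rings of abelian varieties}, Bull. Soc. Math. France \textbf{124} (1996), 457--476.

\bibitem[MP]{MP}
D.~Maulik and B.~Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. \textbf{161} (2012), 2167--2206.

\bibitem[Noo]{Noo}
R.~Noot, \emph{Abelian varieties---Galois representations and properties of ordinary reduction}, Compositio Math. \textbf{97} (1995), 161--171.

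\bibitem[Pop]{Pop}
F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. (2) \textbf{144} (1996), 1--34.

\bibitem[Ter]{Ter}
T.~Terasoma, \emph{Complete intersections with middle Picard number $1$ defined over $\Qq$}, Math. Z. \textbf{189} (1985), 289--296.

\bibitem[WY]{WY}
E.~Walsberg and J.~Ye, \emph{\'Ez fields}, J. Algebra \textbf{614} (2023), 611--649.

\end{thebibliography}

\end{document}
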